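\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

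\title[Strict homotopy invariance with GW-transfers]
{A short proof of strict homotopy invariance for sheaves with GW-transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Druzhinin's theorem that the Nisnevich sheaf $\tF$
associated with a homotopy invariant presheaf with GW-transfers (or
Witt-transfers) satisfies
$$H^n_\Nis(X,\tF)\simeq H^n_\Nis(X\times\A^1,\tF)$$
for all smooth $X$ and all $n$. The passage from degree $n-1$ to degree $n$
rests on one explicit polynomial homotopy. Quillen's trick, contractions and
purity are not used, and the base field is arbitrary.
\end{abstract}

\maketitle

\section{Introduction.}

This article gives a short proof that homotopy invariant presheaves with
GW-transfers have homotopy invariant Nisnevich cohomology. The result is the
main theorem of \cite{D1}. It is what allows one to describe effective
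GW-motives and Witt-motives as complexes with homotopy invariant cohomology
sheaves, in the manner of Voevodsky and Suslin.

Recall that $GWCor_k$ has the smooth $k$-schemes as objects. The group
$GWCor_k(X,Y)$ is the Grothendieck--Witt group of the coherent sheaves on
$X\times Y$ whose support is finite over $X$ and whose direct image on $X$ is
locally free, with the duality $\mathcal Hom_{\cO_X}(-,\cO_X)$. Composition is
the tensor product. Taking Witt groups gives a quotient category $WCor_k$.
Additive presheaves on these categories are said to have \emph{GW-transfers}
and \emph{Witt-transfers}.

\begin{theorem}\label{th:main}
Let $k$ be a field, let $\cF$ be a homotopy invariant presheaf with
GW-transfers or Witt-transfers over $k$, and let $\tF$ be its Nisnevich
sheafification. For all $X\in Sm_k$ and $n\geq0$ the projection induces an
isomorphism
$$H^n_\Nis(X,\tF)\simeq H^n_\Nis(X\times\A^1,\tF).$$
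\end{theorem}

In \cite{D1} the field is perfect of characteristic different from $2$. The
proof there follows Voevodsky's proof for ordinary transfers \cite{V},
\cite[Lectures 21--24]{MVW}. It establishes injectivity on the affine line,
injectivity on local schemes, excision on the relative affine line, and \'etale
excision on local schemes. It then computes cohomology along smooth divisors
by means of the contraction $\cF_{-1}$. The same plan is carried out for other
transfers in \cite{GP,K,DK}, with additional arguments in characteristic $2$
\cite{DP} and over finite fields \cite{DKy}. The most economical account known
to us is Bachmann's \cite{B}, \cite[\S5]{BE}. Imperfect fields are treated after
inverting the characteristic in \cite{Su,G}. The preprint \cite{D2} treats them
integrally, for framed transfers, by compactified homotopies over
one-dimensional bases. Thus it is the proof of Theorem \ref{th:main}, and not
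its generality, that is offered as new.

We use the following two statements. In both, $S$ is an essentially smooth
henselian local scheme and $Z\subset\A^1_S$ is the zero scheme of a monic
polynomial $f$.

\begin{theorem}[\'etale excision; Lemma \ref{lm:good} and Theorem \ref{th:exc}]
\label{th:intr:exc}
There are arbitrarily small Nisnevich neighbourhoods $V$ of $Z$ in $\A^1_S$
such that
$$\cF(\A^1_S-Z)\oplus\cF(V)\to\cF(V-Z)$$
is surjective for every $\cF$ as in Theorem \ref{th:main}.
\end{theorem}

\begin{theorem}[injectivity; Theorem \ref{th:inj}]\label{th:intr:inj}
Let $\cN$ be any Nisnevich sheaf such that $\cN(\A^1_S)\to\cN(\A^1_S-Z)$ is
injective for all $S$ and $f$ with $f(0)$ invertible. Then sections of $\cN$ are
determined by their values at generic points.
\end{theorem}

The second theorem involves no transfers. The first is read off from the
function
\begin{equation}\label{eq:theta}
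\theta=t-\tau+(h-\eta)^2h^m,
\end{equation}
where $t$ is the coordinate on $V$, $h\colon V\to\A^1_S$ is a finite map
vanishing on $Z$, and $\tau,\eta$ are parameters.

The two theorems fit together as follows. Suppose that cohomology is homotopy
invariant in degrees below $n$. Excision for $H^{n-1}$ shows that a class in
$H^n(\A^1_S,\tF)$ is zero if it vanishes after a monic polynomial is inverted.
An arbitrary class is not visibly of this kind, and we do not try to move it.
We apply the statement to a second affine line, namely the one which Theorem
\ref{th:intr:inj} provides in the base. This shows that the sheaf
$X\mapsto H^n(X\times\A^1,\tF)/H^n(X,\tF)$ is detected on fields, and over a
field every nonzero polynomial is monic up to a unit. The case $n=0$ needs one
further argument with plane curves over a field. It contains the only choice in
general position in the article, the choice of one scalar.

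\subsection{Overview of the text.}
Section \ref{sect:cor} isolates the correspondences that we need and lets them
act on cohomology. Section \ref{sect:geom} contains two geometric lemmas.
Excision is proved in Section \ref{sect:exc} and injectivity in Section
\ref{sect:inj}. Section \ref{sect:line} treats degree zero, and Section
\ref{sect:main} the induction.

\subsection{Acknowledgement of sources.}
The induction on the degree, with transfers on the lower cohomology groups and
the Leray spectral sequence, is Voevodsky's. For ordinary transfers Theorem
\ref{th:intr:exc} is a case of his Mayer--Vietoris theorem
\cite[Lecture 21]{MVW}, and the resolution in Proposition \ref{prop:coh} is
taken from \cite[Lectures 6 and 13]{MVW}. From \cite{D1} come the use of
functions on curves to define quadratic spaces, and the two ideas behind
Section \ref{sect:line}: linear homotopies of polynomials, and correspondences
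whose support lifts to an \'etale neighbourhood. Our spans are the oriented
Gorenstein correspondences of \cite{HJNY}, and Lemma \ref{lm:or} is the
construction of Scheja and Storch \cite{SS}. The cohomological step in Lemma
\ref{lm:good} is borrowed from the proof of the Nakai--Moishezon criterion
\cite[V.1.10]{Ha}. Reduction to monic polynomials through \'etale
neighbourhoods is the method of Horrocks \cite{Ho}, Lindel \cite{Li}, and
Colliot-Th\'el\`ene and Ojanguren \cite{CTO}; Lemma \ref{lm:pres} is a henselian
form of Lindel's lemma. Lemma \ref{lm:monic} is close to the vanishing ``out of
infinity'' in \cite{D2}. We have not seen elsewhere the formula
\eqref{eq:theta}, or the use of the second affine line to avoid both purity and
the analysis ``at infinity'' of \cite{D2}.

\subsection{Notation.}
Schemes are separated and noetherian, and $Sm_k$ is the category of smooth
$k$-schemes of finite type. Presheaves take values in abelian groups. Sheaves
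and coverings refer to the Nisnevich topology, and a covering is written as a
single \'etale morphism. We write $Z(f)$ for the zero scheme of $f$, and $X_x$,
$X^h_x$ for the local and the henselian local scheme at $x$.

An \emph{essentially smooth} scheme is a cofiltered limit $\varprojlim X_i$ of
objects of $Sm_k$ with affine \'etale transition maps. Presheaves on $Sm_k$ are
extended by $\cG(\varprojlim X_i)=\varinjlim\cG(X_i)$. Finitely presented data
descend to some $X_i$ \cite[\S8]{EGA}. Hence homotopy invariance, the sheaf
property, and (e) below remain valid on essentially smooth schemes.

Besides general sheaf theory and finiteness of coherent cohomology for proper
morphisms, we use only the following facts.
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item A quasi-finite morphism is an open immersion followed by a finite
morphism \cite[8.12.6]{EGA}.
\item An \'etale $X$-scheme is locally isomorphic to a locally closed subscheme
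of $\A^1_X$ \cite[18.4.6]{EGA}.
\item Let $S$ be henselian local. Every covering of $S$ has a section. A finite
$S$-scheme is a disjoint union of henselian local schemes. Restriction to the
closed point is an equivalence on finite \'etale schemes \cite[18.5]{EGA}.
\item A locally principal closed subscheme of a smooth relative curve which has
finite fibres is an effective Cartier divisor, flat over the base
\cite[11.3.8]{EGA}.
\item If $V\to X$ is \'etale and is an isomorphism over a closed subscheme $Z$,
then the cohomology groups of $X$, $X-Z$, $V$, $V-Z$ with coefficients in any
sheaf form a Mayer--Vietoris exact sequence \cite[\S3.1]{MV}.
\end{enumerate}

\section{GW-correspondences}\label{sect:cor}

\subsection{Spans and traces.}

\begin{definition}
An \emph{orientation} of a finite flat morphism $p\colon C\to X$ is an
$\cO_X$-linear map $\ell\colon p_*\cO_C\to\cO_X$ such that the pairing
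$(b,b')\mapsto\ell(bb')$ is perfect. A \emph{span} from $X$ to $Y$ is a diagram
$c=(X\xleftarrow{p}C\xrightarrow{g}Y)$ with $p$ finite, flat and oriented, taken
up to isomorphism. The scheme $C$ need not be smooth.

For morphisms $u\colon X'\to X$ and $v\colon Y\to Y'$, base change and
composition give a span $v\circ c\circ u$. The span $\id_X$ has $C=X$ and
$p=g=\id$, $\ell=\id$.
\end{definition}

\begin{definition}\label{def:tr}
A \emph{presheaf with traces} is a presheaf $\cG$ on $Sm_k$ taking finite
disjoint unions to direct sums, with homomorphisms $c^*\colon\cG(Y)\to\cG(X)$
for all spans $c$ from $X$ to $Y$, such that
\begin{equation}\label{eq:ax}
(v\circ c\circ u)^*=u^*c^*v^*,\qquad
(c_1\amalg c_2)^*=c_1^*+c_2^*,\qquad \id_X^*=\id.
\end{equation}
\end{definition}

We never compose two spans. Kernels, images and cokernels of maps commuting
with traces have traces. By passage to the limit, spans between essentially
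smooth schemes also act, and \eqref{eq:ax} holds for them.

\begin{lemma}\label{lm:GW}
A presheaf with GW-transfers or Witt-transfers is a presheaf with traces.
\end{lemma}

\begin{proof}
Send a span to the class in $GWCor_k(X,Y)$ of the sheaf $(p,g)_*\cO_C$ with the
form $\ell(bb')$. In $GWCor_k$, composition with a morphism of schemes is inverse
image in the source and direct image in the target. Disjoint unions of spans go
to orthogonal sums, $\id_X$ goes to the identity, and disjoint unions of schemes
are direct sums. For Witt-transfers compose with $GWCor_k\to WCor_k$.
\end{proof}

\subsection{The span defined by a function on a curve.}

\begin{lemma}\label{lm:or}
Let $V\to\A^1_X$ be an \'etale morphism of affine schemes, with coordinate
$t\in\cO(V)$. Let $\phi\in\cO(V)$ be such that $C=Z(\phi)$ is finite over $X$.
Then $C\to X$ is flat and has an orientation $\ell_\phi$ with the following
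properties.
\begin{enumerate}[label=\rm\arabic*),leftmargin=22pt]
\item It is compatible with affine base changes $X'\to X$.
\item Let $\sigma\colon X\to V$ be a section, with image $\Sigma$ defined by the
ideal $I$. If $\phi\equiv t-\sigma^*t\pmod{I^2}$, then $\Sigma$ is an open and
closed subscheme of $C$, and $\ell_\phi$ is the identity on $\cO(\Sigma)=\cO(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Flatness is fact (c) for neither side but fact (d). Put $R=\cO(X)$, $B=\cO(C)$
and $B^\vee=\Hom_R(B,R)$. On the smooth $C$-curve $C\times_XV$, let subscripts
denote pullback from the two factors. The graph $\Gamma$ of $C\hookrightarrow V$
is a Cartier divisor, with equation $t_2-t_1$ in a neighbourhood of $\Gamma$. It
is contained in the divisor $Z(\phi_2)=C\times_XC$, so
$Z(\phi_2)=\Gamma+\Gamma'$, where $\Gamma'$ is finite and flat over $C$ by (d).

The ideal of $\Gamma'$ in $B\otimes_RB$ is $\cO(-\Gamma')|_\Gamma$. It is the
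free $\cO(\Gamma)$-module on the class $\beta$ of $\phi_2/(t_2-t_1)$. In
particular $(b\otimes1)\beta=(1\otimes b)\beta$ for $b\in B$, so the map
$$\mu\colon B^\vee\to B,\qquad\ell\mapsto(1\otimes\ell)(\beta)$$
is $B$-linear. Since $\cO(\Gamma')$ is projective over the first factor $B$, some
element of $\Hom_B(B\otimes_RB,B)=B\otimes_RB^\vee$ sends $\beta$ to $1$. Hence
$\mu$ is surjective, and it is bijective by comparison of ranks over $R$. Thus
$\ell_\phi=\mu^{-1}(1)$ is a basis of $B^\vee$ over $B$, that is, an orientation.
The construction commutes with base change.

In 2) we have $\phi=(t-\sigma^*t)w$ near $\Sigma$, with $w|_\Sigma=1$. So $\Sigma$
is open and closed in $C$. If $e\in B$ is its idempotent, then
$(e\otimes1)\beta=e\otimes e$, and $\mu(\ell_\phi)=1$ gives $\ell_\phi(e)=1$.
\end{proof}

Given also a morphism $V\to Y$, we write $\langle\phi\rangle$ for the resulting
span $X\leftarrow Z(\phi)\to Y$.

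\subsection{Traces on cohomology.}

\begin{proposition}\label{prop:coh}
If $\cF$ is a presheaf with traces, then so is $H^n_\Nis(-,\tF)$ for each
$n\geq0$, and $\cF\to\tF$ commutes with traces.
\end{proposition}

\begin{proof}
For a presheaf with traces $\cG$ put $E\cG(X)=\prod_{x\in X}\cG(X^h_x)$. This is
a presheaf, since henselization is functorial. Its augmented \v Cech complex for
a covering $U\to X$ is a product, over $x\in X$, of augmented \v Cech complexes
for the fibres $U\times_Xx\to x$. Each fibre has a section, so the complex is
exact. Therefore $E\cG$ is a sheaf, and its higher cohomology vanishes on every
$X$ by Cartan's criterion \cite[Tag 03F9]{St}.

Let $c=(X\xleftarrow{p}C\xrightarrow{g}Y)$ be a span and $x\in X$. By (c),
$C\times_XX^h_x$ is a disjoint union of henselian local schemes $C_w$, indexed by
$w\in p^{-1}(x)$. The map $C_w\to Y$ lifts uniquely to a local morphism
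$C_w\to Y^h_{g(w)}$, which gives a span $c_w$ from $X^h_x$ to $Y^h_{g(w)}$. For
$s\in E\cG(Y)$ put
$$(c^*s)_x=\sum_{w\in p^{-1}(x)}c_w^*(s_{g(w)}).$$
Let $c'=v\circ c\circ u$ and $u(x')=x$. The span obtained from $c_w$ by applying
the henselizations of $u$ and $v$ is the disjoint union of the $c'_{w'}$ with $w'$
lying over $x'$ and $w$. This gives the first identity of \eqref{eq:ax} for
$E\cG$, and the other two are immediate. By \eqref{eq:ax} for $\cG$, the natural
map $\cG\to E\cG$ commutes with traces. Its kernel consists of locally zero
sections.

Now put $\cG^0=\cF$ and $\cG^{i+1}=\Coker(\cG^i\to E\cG^i)$. Then
$E\cG^0\to E\cG^1\to\cdots$ is a complex of presheaves with traces, and it is a
resolution of $\tF$ by acyclic sheaves. Its cohomology presheaves are the
$H^n_\Nis(-,\tF)$.
\end{proof}

\section{Compactification and local coordinates}\label{sect:geom}

\begin{definition}\label{def:good}
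Let $S$ be an essentially smooth henselian local scheme, let $f\in\cO(S)[t]$ be
monic, and put $Z=Z(f)\subset\A^1_S$. A \emph{good neighbourhood} of $Z$ is an
\'etale morphism $\pi\colon V\to\A^1_S$ inducing an isomorphism
$\pi^{-1}(Z)\simeq Z$, together with a finite $S$-morphism $h\colon V\to\A^1_S$
which vanishes on $\pi^{-1}(Z)$. We identify $\pi^{-1}(Z)$ with $Z$ and regard $t$
and $h$ as functions on the affine scheme $V$.
\end{definition}

\begin{lemma}\label{lm:good}
For $S$ and $Z$ as above and any covering $U\to\A^1_S$, there is a good
neighbourhood of $Z$ such that $\pi$ factors through $U$.
\end{lemma}

\begin{proof}
We may assume $U$ affine. By (c) the covering has a section over $Z$, whose image
is open and closed in the preimage of $Z$. Invert a function equal to $1$ on this
image and to $0$ on the rest of the preimage. We get an affine open
$V_0\subset U$ with $V_0\times_{\A^1_S}Z\simeq Z$. By (a), $V_0$ is open in a
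scheme $\overline V$ finite over $\PP^1_S$. Being finite over $S$, the subscheme
$Z\subset V_0$ is closed in $\overline V$. It is a Cartier divisor on
$\overline V$, with equation $f$ on $V_0$.

Let $\cI$ be the ideal sheaf of $\overline V-V_0$. There are exact sequences
$$0\to\cI((r-1)Z)\to\cI(rZ)\to\cO(rZ)|_Z\simeq\cO_Z\to0.$$
As $Z$ is affine, the maps
$H^1(\overline V,\cI((r-1)Z))\to H^1(\overline V,\cI(rZ))$ are surjective. These
are noetherian $\cO(S)$-modules, so the maps are bijective for $r\gg0$. For such
an $r>0$, some section $s$ of $\cI(rZ)$ generates $\cO(rZ)$ along $Z$.

Let $V$ be the locus where $s$ generates $\cO(rZ)$. It contains $Z$ and is a
principal open subscheme of $V_0$. The sections $1$ and $s$ of $\cO(rZ)$ have no
common zero, so they define a proper morphism $\overline V\to\PP^1_S$. Its
restriction over $\A^1_S$ is $h=1/s\colon V\to\A^1_S$. This morphism is proper and
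affine, hence finite, and it vanishes on $Z$.
\end{proof}

\begin{lemma}\label{lm:pres}
Let $X\in Sm_k$ and let $x\in X$ be a point of positive codimension. Then
$X^h_x\simeq(\A^1_S)^h_y$ over $k$, for some essentially smooth henselian local
$S$ and some closed point $y\neq0$ of the closed fibre of $\A^1_S$.
\end{lemma}

\begin{proof}
Near $x$ choose an \'etale map $(t_1,\dots,t_d)$ to $\A^d$. The field $k(x)$ has
transcendence degree less than $d$. So after renumbering, $\alpha=t_d(x)$ is
algebraic over $k_0=k(t_1(x),\dots,t_{d-1}(x))$. Adding $1$ to $t_d$ if
necessary, assume $\alpha\neq0$. Let $k_1$ be the separable closure of $k_0$ in
$k(x)$. The extension $k(x)/k_1(\alpha)$ is purely inseparable. It is also
separable, because $k(x)/k_0(\alpha)$ is. Hence $k(x)=k_1(\alpha)$.

The henselization of $\A^{d-1}$ at the image of $x$ has residue field $k_0$. Let
$S$ be its finite \'etale cover with closed fibre $\Spec k_1$, and let
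$y\in\A^1_{k_1}$ be the point defined by $\alpha$. Both $X^h_x$ and
$(\A^1_S)^h_y$ are finite \'etale over the henselization of $\A^d$ at the image of
$x$, with closed fibre $\Spec k(x)$. By (c) they are isomorphic.
\end{proof}

\section{\'Etale excision}\label{sect:exc}

\begin{theorem}\label{th:exc}
Let $V$ be a good neighbourhood of $Z=Z(f)\subset\A^1_S$, and let $\cG$ be a
homotopy invariant presheaf with traces. Then
\begin{enumerate}[label=\rm\arabic*),leftmargin=22pt]
\item $\cG(\A^1_S-Z)\oplus\cG(V)\to\cG(V-Z)$ is surjective;
\item if $f(0)$ is invertible, $\cG(V)\to\cG(V-Z)$ is injective.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:theta}
Put $\iota=(t,h)\colon V\to\A^2_S$, and let $j\colon V-Z\to V$ be the inclusion.
There are a span $\Theta$ from $\A^2_S$ to $V$ and a span $\Psi$ from $V$ to $V-Z$
such that $\Theta$ restricts to a span $\Theta_0$ from $(\A^1_S-Z)\times\A^1$ to
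$V-Z$, and
\begin{equation}\label{eq:key}
\Theta\circ\iota=\id_V\amalg(j\circ\Psi).
\end{equation}
\end{proposition}

\begin{proof}
Since $h$ is finite, there is an equation
$$t^r+a_1(h)t^{r-1}+\dots+a_r(h)=0$$
on $V$, where the $a_i$ are polynomials over $\cO(S)$. Choose $m\geq1$ with
$m\geq\deg a_i$ for all $i$. Let $\tau,\eta$ be the coordinates on $\A^2_S$, and
consider on $\A^2_S\times_SV$ the function
$$\theta=t-\tau+(h-\eta)^2h^m.$$
On $Z(\theta)$ the function $t$ is a polynomial in $h$ of degree $m+2$ with leading
coefficient $-1$. Substituting it in the equation shows that $h$ is integral over
$\cO(S)[\tau,\eta]$. So $Z(\theta)$ is finite over $\A^2_S$, and we put
$\Theta=\langle\theta\rangle$.

At a point of $Z(\theta)$ which maps to $Z\subset V$ we have $h=0$. Hence $\tau=t$
and $f(\tau)=0$ there. This gives $\Theta_0$.

The span $\Theta\circ\iota$ is defined by the function
$t_2-t_1+(h_2-h_1)^2h_2^m$ on $V\times_SV$. By Lemma \ref{lm:or}, its zero scheme
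is $\Delta\amalg C$, where the diagonal $\Delta$ contributes $\id_V$. A zero whose
second projection lies in $Z$ satisfies $t_1=t_2$. It therefore lies in
$V\times_{\A^1_S}Z=Z\times_ZZ\subset\Delta$. So the second projection maps $C$ to
$V-Z$, and $C$ defines $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exc}]
1) Let $b\in\cG(V-Z)$. By homotopy invariance, $\Theta_0^*b$ is the pullback of
some $b'\in\cG(\A^1_S-Z)$. Restricting \eqref{eq:key} to $V-Z$ gives
$$\pi^*b'=b+j^*\Psi^*b.$$

2) Let $b\in\cG(V)$ and $j^*b=0$. The element $\Theta^*b\in\cG(\A^2_S)=\cG(S)$
vanishes on $(\A^1_S-Z)\times\A^1$, which contains the zero section. So
$\Theta^*b=0$, and \eqref{eq:key} gives $0=b+\Psi^*j^*b=b$.
\end{proof}

\section{Injectivity}\label{sect:inj}

\begin{theorem}\label{th:inj}
Let $\cN$ be a sheaf on $Sm_k$. Suppose that
$$\cN(\A^1_S)\to\cN(\A^1_S-Z(f))$$
is injective for all essentially smooth henselian local $S$ and all monic
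$f\in\cO(S)[t]$ with $f(0)$ invertible. Then $\cN(X)\to\cN(k(X))$ is injective for
every irreducible essentially smooth $X$.
\end{theorem}

\begin{proof}
By passage to the limit we may assume $X\in Sm_k$. For a closed point $y$ of an
essentially smooth scheme $Y$, put $\cN_y(Y)=\Ker(\cN(Y)\to\cN(Y-y))$. Fact (e) in
degree zero gives, in the limit, $\cN_y(Y)\simeq\cN_y(Y^h_y)$.

Let $x\in X$ have positive codimension, and take $S$ and $y$ from Lemma
\ref{lm:pres}. Let $f$ be a monic lift of the minimal polynomial of $y$. Then
$y\in Z(f)$, and $f(0)$ is invertible since $y\neq0$. Hence
$$\cN_x(X_x)\simeq\cN_y(\A^1_S)=0.$$

Now let $a\in\cN(X)$ vanish at the generic point, and let $U$ be the largest open
subscheme on which it vanishes. If $x$ were a generic point of $X-U$, then
$a|_{X_x}$ would lie in $\cN_x(X_x)=0$, and $a$ would vanish near $x$. So $U=X$.
\end{proof}

Let $\cF$ be a homotopy invariant presheaf with traces. Its image in $\tF$ has
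traces by Proposition \ref{prop:coh} and has the same sheafification. The image is
homotopy invariant, since pullback along $X\times\A^1\to X$ is always injective and
remains surjective on a quotient. So in proving statements about $\tF$ we may
assume $\cF\subset\tF$.

\begin{corollary}\label{cor:inj}
For a homotopy invariant presheaf with traces $\cF$ and an irreducible essentially
smooth $X$, the map $\tF(X)\to\tF(k(X))$ is injective.
\end{corollary}

\begin{proof}
Assume $\cF\subset\tF$. Take $S$ and $f$ as in Theorem \ref{th:inj}, and let
$a\in\tF(\A^1_S)$ vanish outside $Z=Z(f)$. By Lemma \ref{lm:good},
$a|_V\in\cF(V)$ for some good neighbourhood $V$ of $Z$. Part 2) of Theorem
\ref{th:exc} gives $a|_V=0$. Since $V$ and $\A^1_S-Z$ cover $\A^1_S$, we get $a=0$.
So Theorem \ref{th:inj} applies.
\end{proof}

\section{The associated sheaf on the affine line}\label{sect:line}

\begin{theorem}\label{th:zero}
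If $\cF$ is a homotopy invariant presheaf with traces, then $\tF$ is homotopy
invariant.
\end{theorem}

Assume $\cF\subset\tF$. Let $K$ be the function field of a smooth variety of
positive dimension, so that $K$ is infinite. Put $L=\Spec K[t]$ and fix
$a\in\tF(L)$. We shall show that $a\in\cF(L)$.

Call an $L$-scheme \emph{admissible} if it has an $L$-morphism to an \'etale
$L$-scheme $U$ with $a|_U\in\cF(U)$. A disjoint union of two admissible schemes is
admissible. If $c=(W\leftarrow C\to L)$ is a span with $C$ admissible, then
$c^*a\in\cF(W)$, whatever the orientation.

Since $\cF$ and $\tF$ agree on $K(t)$, there is a finite set $Z$ of closed points
with $a|_{L-Z}\in\cF(L-Z)$. Choose $Z$ minimal, and write $Z=Z(f)$ with $f$ monic
and squarefree.

\begin{lemma}\label{lm:poly}
Let $W$ be a nonempty open subscheme or a local scheme of $L$, and denote its
coordinate by $\tau$. Let $P\in\cO(W)[t]$ be monic, with
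$$\deg P\geq\deg f+2,\qquad P\equiv t-\tau\pmod{f(t)}.$$
If $Z(P)$, regarded as an $L$-scheme through $t$, is admissible, then
$a|_W\in\cF(W)$.
\end{lemma}

\begin{proof}
Put $P_1=(t-\tau)\bigl(1+(t-\tau)f(t)t^m\bigr)$, with $m$ chosen so that
$\deg P_1=\deg P$. The polynomial $(1-\lambda)P+\lambda P_1$ is monic and
congruent to $t-\tau$ modulo $f(t)$. So it defines a span from $(W-Z)\times\A^1$
to $L-Z$. By homotopy invariance of $\cF$, the sections $\langle P\rangle^*a$ and
$\langle P_1\rangle^*a$ of $\tF(W)$ agree on $W-Z$. By Corollary \ref{cor:inj} they
are equal.

The first lies in $\cF(W)$ by hypothesis. By Lemma \ref{lm:or} the second is
$a|_W+c^*a$, where $c$ is carried by the zero scheme of the second factor of $P_1$.
That scheme maps to $L-Z$, so $c^*a\in\cF(W)$.
\end{proof}

\begin{proposition}\label{prop:line}
The set $Z$ is empty. Consequently $\tF(\A^1_K)=\cF(\A^1_K)=\cF(K)$.
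\end{proposition}

\begin{proof}
Suppose that $z\in Z$, and let $q$ be its minimal polynomial. We apply Lemma
\ref{lm:poly} twice.

\emph{Step 1: $z$ has an admissible Zariski neighbourhood.}
Choose an admissible \'etale $L$-scheme $V$ with a point $v$ over $z$ such that
$K(v)=K(z)$. After shrinking, $V$ is irreducible, $v$ is its only point over $Z$,
and by (b) $V$ is locally closed in $\Spec K[t,u]$. Subtracting from $u$ a
polynomial in $t$, we arrange that $v=Z(q(t),u)$. The closure $\overline V$ of $V$
is a plane curve $Z(P_0)$, and $\overline V-V$ is finite.

For $s\in K^*$ put $\tau=t+su$, so that $\tau,t$ are coordinates on the plane. For
all but finitely many $s$, the polynomial $P_0(t,(\tau-t)/s)$ is a constant multiple
of a polynomial $P$ monic in $t$: it suffices that the leading form of $P_0$ does
not vanish at $(1,-1/s)$. For each $w\in\overline V-V$, the expression
$q(t(w)+su(w))$ is a nonzero polynomial in $s$, because $w\neq v$. So we can choose
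$s$ such that, in addition, $q(\tau)$ has no zero on $\overline V-V$.

Let $R=K[\tau]_{(q)}$ and regard $P$ as an element of $R[t]$. By the choice of $s$,
the scheme $Z(P)\subset\A^1_R$ maps to $V$, so it is admissible. Since $V$ is \'etale
over $L$ and $f$ is squarefree, $Z(P,f(t))$ is the reduced point $v$. As
$f(\tau)R=q(\tau)R$, this means that
$$(P,f(t))=(t-\tau,q(t))=(t-\tau,f(t))\quad\text{in }R[t].$$
The element $t-\tau$ is not a zero divisor in $R[t]/(f)$. So $t-\tau=eP$ in this
ring, with $e$ a unit. The ring $R[t]/(fP)$ is semilocal, so $e$ lifts to a unit of
it. Represent the lift by a monic polynomial $Q$ of large degree. Then
$$PQ\equiv t-\tau\pmod{f(t)},\qquad Z(PQ)=Z(P)\amalg Z(Q),$$
and $Z(Q)$ maps to $L-Z$. Lemma \ref{lm:poly}, applied to $PQ$, gives
$a|_{L_z}\in\cF(L_z)$. Hence some open subscheme $U\subset L$ containing $z$ is
admissible.

\emph{Step 2: $z$ can be removed from $Z$.}
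Put $W=(L-Z)\cup\{z\}$. Let $g\in K[t]$ be monic with zero set $W\setminus U$; it is
prime to $f$. By the Chinese remainder theorem there is a monic $P\in\cO(W)[t]$ of
large degree with
$$P\equiv t-\tau\pmod{f(t)},\qquad P\equiv1\pmod{g(t)}.$$
The image of $t\colon Z(P)\to L$ misses $Z(g)$. At a point of $Z(P)$ which maps to
$Z$ we have $t=\tau$, so its image lies in $Z\cap W=\{z\}$. Therefore $Z(P)$ maps to
$U$. Lemma \ref{lm:poly} gives $a|_W\in\cF(W)$, contrary to the minimality of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zero}]
We must show that a section $a\in\tF(X\times\A^1)$ vanishing on $X\times0$ is zero.
We may assume $X$ irreducible. Since $X$ is a retract of $X\times\A^1$, we may also
assume $\dim X>0$. By Proposition \ref{prop:line}, $a$ vanishes on $\A^1_{k(X)}$. By
Corollary \ref{cor:inj}, $a=0$.
\end{proof}

\section{Strict homotopy invariance of the associated sheaf}\label{sect:main}

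By Lemma \ref{lm:GW}, Theorem \ref{th:main} is a special case of the following.

\begin{theorem}\label{th:strict}
Let $\cF$ be a homotopy invariant presheaf with traces over a field $k$. Then
$\cH^n=H^n_\Nis(-,\tF)$ is homotopy invariant for every $n\geq0$.
\end{theorem}

We argue by induction, starting from Theorem \ref{th:zero}. Fix $n\geq1$ and assume
that $\cH^i$ is homotopy invariant for $i<n$. Put
$$\cN(X)=\Coker\bigl(\cH^n(X)\to\cH^n(X\times\A^1)\bigr).$$
The zero section makes $\cN$ a direct summand of the presheaf $\cH^n(-\times\A^1)$.
We have to show that $\cN=0$.

\begin{lemma}\label{lm:sheaf}
The presheaf $\cN$ is a sheaf.
\end{lemma}

\begin{proof}
Let $p\colon X\times\A^1\to X$ be the projection. By the induction hypothesis,
$p_*\tF=\tF$ and $R^ip_*\tF=0$ for $0<i<n$. The Leray spectral sequence gives an
exact sequence
$$\cH^n(X)\to\cH^n(\A^1_X)\to H^0(X,R^np_*\tF)\to\cH^{n+1}(X)\to\cH^{n+1}(\A^1_X).$$
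The last map is injective because $p$ has a section. So $\cN$ restricts to
$R^np_*\tF$ on the small Nisnevich site of $X$.
\end{proof}

\begin{lemma}\label{lm:monic}
Let $S$ be essentially smooth henselian local, and let $f\in\cO(S)[t]$ be monic.
Then $\cH^n(\A^1_S)\to\cH^n(\A^1_S-Z(f))$ is injective.
\end{lemma}

\begin{proof}
Put $Z=Z(f)$ and let $a$ lie in the kernel. Since $n>0$, the class $a$ vanishes on a
covering of $\A^1_S$. By Lemma \ref{lm:good} it vanishes on a good neighbourhood $V$
of $Z$. By (e) it comes from the cokernel of
$$\cH^{n-1}(\A^1_S-Z)\oplus\cH^{n-1}(V)\to\cH^{n-1}(V-Z).$$
The presheaf $\cH^{n-1}$ is homotopy invariant by induction and has traces by
Proposition \ref{prop:coh}. So this cokernel is zero by Theorem \ref{th:exc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strict}]
Let $K$ be the function field of a smooth variety. A class in $\cH^n(\A^1_K)$
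vanishes at the generic point, hence outside the zeros of a monic polynomial. By
Lemma \ref{lm:monic} it is zero. Thus $\cN(K)=0$, and by Lemma \ref{lm:sheaf} it
remains to check the hypothesis of Theorem \ref{th:inj} for $\cN$.

Take $S$ and $f$ as in that theorem, and put $T=S\times\A^1$. The map
$\cN(\A^1_S)\to\cN(\A^1_S-Z(f))$ is a direct summand of
$$\cH^n(\A^1_T)\to\cH^n(\A^1_T-Z(f)).$$
Here the line in the definition of $\cN$ has become part of the base $T$, and the
coordinate of $\A^1_T$ is the variable of $f$. Let $a$ lie in the kernel. By Lemma
\ref{lm:monic}, $a$ vanishes on $\A^1_{T^h_x}$ for every $x\in T$. So its class in
$\cN(T)=\cH^n(\A^1_T)/\cH^n(T)$ is locally zero, and it is zero by Lemma
\ref{lm:sheaf}. Thus $a$ is the pullback of its restriction to the zero section of
$\A^1_T$. That section misses $Z(f)$, since $f(0)$ is invertible. Hence $a=0$.

Theorem \ref{th:inj} now gives $\cN=0$.
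\end{proof}

\begin{remark}
A presheaf with Voevodsky's transfers also has traces: forget the orientation and
take the cycle $(p,g)_*[C]$. So Theorem \ref{th:strict} includes Voevodsky's
theorem, with integral coefficients and over any field.
\end{remark}

\medskip
\noindent\emph{Correction.} The first sentence of the proof of Lemma \ref{lm:or}
should read: ``Flatness follows from fact (d).''

\end{document}
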